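\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newcommand{\com}{\operatorname{com}}
\newcommand{\V}{\mathcal V}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\AND}{\qquad\text{and}\qquad}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{que}[equation]{Question}
\newtheorem{prob}[equation]{Problem}

\begin{document}

\title{Uncountable Boolean subalgebras of free orthomodular lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
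\maketitle

\begin{abstract}
An orthomodular lattice is the union of its Boolean subalgebras, and it has been an open problem whether such a subalgebra can be uncountable when the lattice is free. We show that it can. For every infinite cardinal $\kappa$, the free orthomodular lattice of rank $\kappa$ contains the free Boolean algebra of rank $\kappa$, and so does the free modular ortholattice. The proof regards an orthomodular lattice as a projection algebra, and uses restrictions of chains in the associated free semigroup of East, Fresacher, Azeef Muhammed and Stokes. It also yields a finite orthomodular lattice whose commutant is Boolean in every orthomodular extension.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sect:intro}

Orthomodular lattices are the algebraic models of quantum logic. They are the bounded lattices with a unary operation $'$ satisfying
\[
p''=p,\qquad (p\vee q)'=p'\wedge q',\qquad p\vee p'=1,\qquad p\leq q\ \Rightarrow\ q=p\vee(p'\wedge q).
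\]
Examples include Boolean algebras, modular ortholattices, and the lattice $L(H)$ of closed subspaces of a Hilbert space $H$. Every orthomodular lattice is the union of its Boolean subalgebras, and much of the theory describes how these fit together. See \cite{Kalmbach,BH} for background.

The free orthomodular lattice of rank $2$ has $96$ elements, whereas Harding \cite{Harding} showed that the one of rank $3$ already contains the one of countably infinite rank. The latter has infinite Boolean subalgebras, such as that generated by the chain $x_1<x_1\vee x_2<\cdots$. Here each new element is adjusted to commute with the finitely many earlier ones. A term involves only finitely many generators, so this procedure cannot run for uncountably many steps. For lattices there is a genuine obstruction: Galvin and J\'onsson \cite{GJ} proved that every distributive sublattice of a free lattice is countable. The orthomodular counterpart is part of Problem~4 in the survey of Harding and Wang \cite{HW}.

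\begin{que}\label{qu:main}
Can a free orthomodular lattice contain an uncountable Boolean subalgebra?
\end{que}

To our knowledge this has remained open. Our main result, Theorem \ref{thm:main}, gives a positive answer, with the largest possible cardinality: \emph{for each infinite cardinal $\kappa$, the free Boolean algebra of rank $\kappa$ embeds in the free orthomodular lattice of rank $\kappa$}. The embedding is given by one explicit term, and the same term works for free modular ortholattices. In the variety generated by the lattices $L(H)$, by contrast, the answer is negative (Proposition \ref{prop:Hilbert}).

A second result, Theorem \ref{thm:commutant}, gives a finite orthomodular lattice that cannot commute with a non-Boolean subalgebra of any larger orthomodular lattice. It therefore has no orthomodular tensor product with any non-Boolean factor, not even $L(\mathbb C^2)$. Earlier failures of tensor products are due to Randall and Foulis \cite{RF}, under assumptions on states, and to Foulis and Bennett \cite{FB}, for orthoalgebras.

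Our method comes from the work of East, Fresacher, Azeef Muhammed and Stokes \cite{EFAS} on DRC-semigroups. They treat a product of projections as a \emph{chain}, which can be restricted to a smaller projection by a calculation in the underlying projection algebra of Jones \cite{Jones}. Chains give the elements of a free semigroup, in which they carry more information than the maps they induce. We use both features, although we do not need the category isomorphism of \cite{EFAS}. For an orthomodular lattice the induced maps are the products of Sasaki projections studied by Foulis \cite{Foulis}, and the extra information includes a sign. Two such signs can be made to cancel whenever a suitable configuration has a non-Boolean commutant. A configuration in which they do not cancel must therefore have a Boolean commutant.

Two further ideas are borrowed. We make a term commute with a configuration for formal reasons, and then show by a non-linear gluing that the term is not trivial. This is inspired by Freese's treatment of free modular lattices \cite{Freese}. The gluing itself uses Greechie's pasting of Boolean algebras \cite{Greechie} and a version of Hall's free completion of a partial plane \cite{Hall}.

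Here is a plan of the paper.
\begin{itemize}[leftmargin=5mm]
\item Section \ref{sect:prelim} collects the facts we need about commutation and Sasaki projections, and Section~\ref{sect:chains} describes the semigroup of chains.
\item Section \ref{sect:tripods} introduces tripods and their defects. Theorem \ref{thm:defect} shows that the commutant of a tripod is Boolean below its defect.
\item Section \ref{sect:term} constructs a polynomial whose values commute with a tripod, and from it a polynomial whose values commute with each other; see Theorem \ref{thm:tau}.
\item Section \ref{sect:models} builds two lattices of height $3$ in which this polynomial is not constant.
\item Section \ref{sect:main} deduces the main results. Section \ref{sect:other} treats Hilbert lattices, and shows that free orthomodular lattices even contain Boolean algebras that embed in no free Boolean algebra.
\end{itemize}

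\section{Preliminaries on orthomodular lattices}\label{sect:prelim}

Let $L$ be an orthomodular lattice. Subalgebras and homomorphisms refer to the operations $\vee,\wedge,{}',0,1$. We write $p\perp q$ if $p\leq q'$, and say that $p$ \emph{commutes} with $q$ if $p=(p\wedge q)\vee(p\wedge q')$. The \emph{commutant} of a subset consists of the elements commuting with all of its members. We also put
\[
\com(p,q)=(p\wedge q)\vee(p\wedge q')\vee(p'\wedge q)\vee(p'\wedge q').
\]
The following facts are standard \cite{Kalmbach}. The first will be used without comment.
\begin{enumerate}[label=\textup{\textsf{(O\arabic*)}},leftmargin=12mm]
\item\label{O1} Commutation is symmetric, and comparable or orthogonal elements commute. Every commutant is a subalgebra, and pairwise commuting elements generate a Boolean subalgebra.
\item\label{O2} If one of three elements commutes with the other two, then the three generate a distributive sublattice.
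\item\label{O3} Each interval $[0,n]$ is an orthomodular lattice with complementation $a\mapsto a'\wedge n$, and its elements commute there if and only if they commute in $L$. The map $a\mapsto(a\wedge n,a\wedge n')$ is an isomorphism from the commutant of $n$ to $[0,n]\times[0,n']$, with inverse $(u,v)\mapsto u\vee v$.
\item\label{O4} The element $\com(p,q)$ commutes with $p$ and $q$. It equals $1$ if and only if $p$ and $q$ commute.
\end{enumerate}

The \emph{Sasaki projection} $\theta_p:L\to L$ is given by $a\theta_p=(a\vee p')\wedge p$. These maps are composed from left to right, and have the following well-known properties \cite{Foulis,Kalmbach}.
\begin{enumerate}[label=\textup{\textsf{(S\arabic*)}},leftmargin=12mm]
\item\label{S1} If $a$ commutes with $p$, then $a\theta_p=a\wedge p$.
\item\label{S2} We have $a\theta_p\perp b$ if and only if $a\perp b\theta_p$. Consequently $\theta_p$ preserves $0$ and joins.
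\item\label{S3} If $p$ commutes with $q$, then $\theta_p\theta_q=\theta_{p\wedge q}=\theta_q\theta_p$.
\end{enumerate}

\begin{lemma}\label{lem:meet}
If $n$ commutes with $a$ and $s$, then $(a\wedge n)\theta_s=a\theta_s\wedge n$.
\end{lemma}

\begin{proof}
Since $n$ also commutes with $a\theta_s$, the two sides are $a\theta_n\theta_s$ and $a\theta_s\theta_n$ by \ref{S1}. Now apply \ref{S3}.
\end{proof}

The next lemma stands in for the linear relation between a vector and its two orthogonal components.

\begin{lemma}\label{lem:three}
If $p\perp q$, then for all $a\in L$ we have
\[
a\theta_p\vee a\theta_{p\vee q}=a\theta_p\vee a\theta_q=a\theta_q\vee a\theta_{p\vee q}.
\]
\end{lemma}

\begin{proof}
Put $b=a\theta_{p\vee q}$ and $u=a\theta_p=b\theta_p$. Orthomodularity gives $b\leq b\vee p'=u\vee p'$, as well as $(u\vee p')\wedge u'=p'$ and $(p\vee q)\wedge p'=q$. So by \ref{S3},
\[
b\theta_{u'}=b\theta_{u\vee p'}\theta_{u'}=b\theta_{p'}=a\theta_{p\vee q}\theta_{p'}=a\theta_q.
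\]
Hence $u\vee b=u\vee((b\vee u)\wedge u')=u\vee b\theta_{u'}=u\vee a\theta_q$. This is the first equality, and the second follows on exchanging $p$ and $q$.
\end{proof}

\begin{cor}\label{cor:sign}
Let $p\perp q$, and let $\phi$ be a product of Sasaki projections. If $a\theta_{p\vee q}\phi=0$, then $a\theta_p\phi=a\theta_q\phi$.
\end{cor}

\begin{proof}
Apply the join-preserving map $\phi$ to the outer expressions in Lemma \ref{lem:three}.
\end{proof}

Finally, a family $(b_i)$ of pairwise commuting elements is \emph{independent} if
\[
\bigwedge_{i\in I}b_i\wedge\bigwedge_{j\in J}b_j'\neq0\qquad\text{for all disjoint finite sets of indices $I$ and $J$.}
\]
This holds precisely when the family freely generates a Boolean subalgebra.

\section{Projection algebras and chains}\label{sect:chains}

We now specialise the constructions of \cite[Sections 4 and 8]{EFAS} to an orthomodular lattice $L$. Everything used later is proved here.

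A projection algebra has two families of unary operations, each indexed by its elements. When both are equal to a single family $(\theta_p)$, the axioms read
\begin{equation}\label{eq:P}
p\theta_p=p,\quad p\theta_{q\theta_p}=q\theta_p,\quad \theta_p\theta_p=\theta_p,\quad \theta_p\theta_q=\theta_p\theta_{p\theta_q}=\theta_{q\theta_p}\theta_q.
\end{equation}
The associated free projection-generated semigroup has a generator $x_p$ for each element $p$, and defining relations
\begin{equation}\label{eq:R}
x_p^2=x_p\AND x_px_q=x_px_{p\theta_q}=x_{q\theta_p}x_q.
\end{equation}

\begin{lemma}\label{lem:relations}
A family $(x_p)_{p\in L}$ in a semigroup satisfies \eqref{eq:R}, for the Sasaki projections of $L$, if and only if $x_px_q=x_{p\wedge q}$ whenever $p$ and $q$ commute.
\end{lemma}

\begin{proof}
If \eqref{eq:R} holds and $p,q$ commute, then \ref{S1} gives $x_px_q=x_px_{p\wedge q}=x_{p\wedge q}^2=x_{p\wedge q}$.

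Conversely, the stated condition gives $x_p^2=x_p$. For any $p$ and $q$, the element $r=p\vee q'$ lies above $p$, commutes with $q$, and satisfies $r\wedge q=p\theta_q$. Thus $x_px_{p\theta_q}=x_px_rx_q=x_px_q$. The remaining relation is symmetrical.
\end{proof}

By \ref{S3}, the lemma applies to the family $(\theta_p)$. Together with \ref{S1}, this shows that $L$ satisfies \eqref{eq:P}, and so is a projection algebra.

\begin{defn}
Let $S(L)$ be the semigroup with generators $x_p$ ($p\in L$) and relations \eqref{eq:R}. We write $[p_1,\ldots,p_k]$ for $x_{p_1}\cdots x_{p_k}$, and call this a \emph{chain}. We have a homomorphism $\beta\mapsto\Theta_\beta$ from $S(L)$ to the semigroup of maps $L\to L$, given by
\[
\Theta_{[p_1,\ldots,p_k]}=\theta_{p_1}\cdots\theta_{p_k}.
\]
For $a\in L$ and $\beta\in S(L)$, we call $[a]\beta$ the \emph{restriction} of $\beta$ to $a$.
\end{defn}

This terminology is a little broader than that of \cite{EFAS}, where chains are kept in a normalised form and are restricted only to projections below their domains. Two rules for computing restrictions will suffice.

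\begin{lemma}\label{lem:rules}
Let $a,b,n\in L$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $a\leq b$, then $[a,b]=[a]$.
\item If $a\perp n$ and $b\perp n$, then $[a,b\vee n]=[a,b]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both follow from Lemma \ref{lem:relations}. For (ii), we have $[a,b\vee n]=[a,n',b\vee n]=[a,b]$, since $n'$ commutes with $b\vee n$ and their meet is $b$.
\end{proof}

\section{Tripods and their commutants}\label{sect:tripods}

In Section \ref{subsect:tripods} we attach two chains to a configuration of five elements, and define a defect that compares their effects. In Section \ref{subsect:commutant} we show that the defect vanishes wherever the commutant of the configuration fails to be Boolean.

\subsection{Definitions and basic properties}\label{subsect:tripods}

\begin{defn}\label{defn:tripod}
A \emph{tripod} in an orthomodular lattice is a tuple $(e,f,g,c,d)$ in which $e,f,g$ are pairwise orthogonal, $c\leq e\vee g$ and $d\leq e\vee f$. We put
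\begin{align*}
\bar c&=(e\vee g)\wedge c', & \alpha&=[c\vee f,\ g\vee f,\ g\vee d,\ g\vee e], & \lambda&=d\Theta_\alpha,\\
\bar d&=(e\vee f)\wedge d', & \bar\alpha&=[\bar c\vee f,\ g\vee f,\ g\vee\bar d,\ g\vee e], & \rho&=d\Theta_{\bar\alpha}.
\end{align*}
The \emph{defect} of the tripod is
\[
\omega=\eta\vee\eta\theta_c\vee\eta\theta_d,\qquad\text{where}\qquad\eta=\rho\theta_{\lambda'}\theta_e.
\]
\end{defn}

If $\lambda=\rho$, then $\omega=0$. The elements $\lambda$, $\rho$ and $\omega$ are given by fixed terms in $e,f,g,c,d$, so they are preserved by homomorphisms.

\begin{lemma}\label{lem:restrict}
For any tripod we have
\[
[e]\alpha=[e,c,g],\qquad[f]\alpha=[f,d,e],\qquad[e]\bar\alpha=[e,\bar c,g],\qquad[f]\bar\alpha=[f,\bar d,e].
\]
\end{lemma}

\begin{proof}
We use Lemma \ref{lem:rules}. As $e,c,g$ are orthogonal to $f$, we have $[e,c\vee f]=[e,c]$ and $[c,g\vee f]=[c,g]$. Also $[g,g\vee d,g\vee e]=[g]$, which gives the first equality. For the second, $[f,c\vee f,g\vee f]=[f]$. As $f,d,e$ are orthogonal to $g$, we then have $[f,g\vee d]=[f,d]$ and $[d,g\vee e]=[d,e]$. The last two equalities are the first two for the tripod $(e,f,g,\bar c,\bar d)$.
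\end{proof}

\begin{rem}
The chains $[e,c,g]$ and $[e,\bar c,g]$ induce the same map, by Corollary \ref{cor:sign}, but they need not be equal in $S(L)$. In a Hilbert space, the corresponding products of orthogonal projections differ by a sign. The same is true of $[f,d,e]$ and $[f,\bar d,e]$. So the operators given by $\alpha$ and $\bar\alpha$ differ by a sign on the whole of $e\vee f$, and $\lambda=\rho$. We can imitate this argument in an arbitrary orthomodular lattice if the two restrictions can be moved into orthogonal intervals. A non-Boolean commutant provides the room to do so, much as a third dimension does in the proof of Desargues' Theorem.
\end{rem}

\subsection{The commutant of a tripod}\label{subsect:commutant}

For the next three results we fix an orthomodular lattice $K$ and elements $p,q\in K$ with $\com(p,q)=0$. We write $L$ for the commutant of $\{p,q\}$. All Sasaki projections, and all maps $\Theta_\beta$ with $\beta\in S(L)$, are taken to act on $K$. For $s,t\in L$ put
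\[
\la s,t\ra=(s\wedge p)\vee(t\wedge p').
\]
By \ref{O3}, this defines a homomorphism $L\times L\to K$, and $\la s,s\ra=s$.

\begin{lemma}\label{lem:Phi}
There is a homomorphism $\Phi$ from $S(L)\times S(L)$ to the semigroup of maps $K\to K$ such that
\[
\Phi([s],[t])=\theta_{\la s,t\ra}\AND\Phi(\beta,\beta)=\Theta_\beta\qquad\text{for all $s,t\in L$ and $\beta\in S(L)$.}
\]
\end{lemma}

\begin{proof}
The maps $s\mapsto\la s,1\ra$ and $t\mapsto\la1,t\ra$ preserve meets and commutation. By \ref{S3} and Lemma \ref{lem:relations}, there are homomorphisms $\Phi_1$ and $\Phi_2$ on $S(L)$ with $\Phi_1([s])=\theta_{\la s,1\ra}$ and $\Phi_2([t])=\theta_{\la1,t\ra}$. For all $s,t\in L$, the elements $\la s,1\ra$ and $\la1,t\ra$ commute and have meet $\la s,t\ra$. So the images of $\Phi_1$ and $\Phi_2$ commute elementwise, and $\Phi(\beta,\gamma)=\Phi_1(\beta)\Phi_2(\gamma)$ is a homomorphism with the first property. The second follows from $\la s,s\ra=s$.
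\end{proof}

For $h\in L$ we define the map
\[
T_h=\theta_{q\vee h'}\theta_{p'\vee h'}.
\]
Informally, it moves the $h$-component of an element from $p$ to $p'$.

\begin{lemma}\label{lem:T}
Let $h,k,s\in L$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{T1} $T_h$ fixes every element of $K$ orthogonal to $h$.
\item\label{T2} If $s$ commutes with $h$, then $T_h\theta_s=\theta_sT_h$.
\item\label{T3} If $h\perp k$, then $T_hT_k=T_{h\vee k}$.
\item\label{T4} $(s\wedge p)T_1=s\wedge p'$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{T1}. Such an element lies below both $q\vee h'$ and $p'\vee h'$.

\smallskip\noindent\ref{T2}. The element $s$ commutes with $q\vee h'$ and $p'\vee h'$, so \ref{S3} applies.

\smallskip\noindent\ref{T3}. For $u,v\in\{q,p'\}$, the elements $u\vee h'$ and $v\vee k'$ commute, as their complements are orthogonal. Also $(u\vee h')\wedge(u\vee k')=u\vee(h\vee k)'$ by \ref{O2}. The claim follows from \ref{S3}.

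\smallskip\noindent\ref{T4}. From $\com(p,q)=0$ we obtain $p\vee q'=p\vee q=1$, and so $p\theta_q=q$ and $q\theta_{p'}=p'$. Since $T_1=\theta_q\theta_{p'}$, two applications of Lemma \ref{lem:meet} finish the proof.
\end{proof}

\begin{prop}\label{prop:lamrho}
Every tripod in $L$ satisfies $\lambda=\rho$.
\end{prop}

\begin{proof}
Put $z=d\wedge p$ and $w=zT_f$. In this proof, \ref{T1}--\ref{T4} refer to Lemma \ref{lem:T}. We first show that
\begin{equation}\label{eq:w1}
w\Theta_\alpha T_g=\lambda\wedge p'\AND w\Theta_{\bar\alpha}T_g=\rho\wedge p'.
\end{equation}
Write $\Theta_\alpha=AB$, where $A=\theta_{c\vee f}\theta_{g\vee f}$ and $B=\theta_{g\vee d}\theta_{g\vee e}$. Then
\begin{align*}
w\Theta_\alpha T_g=zT_fABT_g&=zAT_fBT_g&&\text{by \ref{T2}}\\
&=zAT_{(f\vee g)'}T_fBT_g&&\text{by \ref{T1}, as $zA\leq f\vee g$}\\
&=zAT_{g'}BT_g&&\text{by \ref{T3}}\\
&=zABT_1&&\text{by \ref{T2} and \ref{T3}}\\
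&=(\lambda\wedge p)T_1=\lambda\wedge p'&&\text{by Lemma \ref{lem:meet} and \ref{T4}.}
\end{align*}
The same calculation applies to $\bar\alpha$, with $\bar c$ and $\bar d$ in the definitions of $A$ and $B$.

Next we show that
\begin{equation}\label{eq:w2}
w\Theta_\alpha=w\Theta_{\bar\alpha}.
\end{equation}
By \ref{O2} we have $z\leq(e\wedge p)\vee(f\wedge p)$. The map $T_f$ fixes $e\wedge p$, and
\[
(f\wedge p)T_f=(f\wedge p)T_{f'}T_f=(f\wedge p)T_1=f\wedge p'.
\]
Hence $w\leq\la e,f\ra$. Lemmas \ref{lem:restrict} and \ref{lem:Phi} give
\[
\theta_{\la e,f\ra}\Theta_\alpha=\Phi([e]\alpha,[f]\alpha)=\Phi([e,c,g],[f,d,e])=\theta_{\la e,f\ra}\theta_{\la c,d\ra}\theta_{\la g,e\ra},
\]
and likewise for $\bar\alpha$. Therefore
\[
w\Theta_\alpha=w\theta_{\la c,d\ra}\theta_{\la g,e\ra}\AND w\Theta_{\bar\alpha}=w\theta_{\la\bar c,\bar d\ra}\theta_{\la g,e\ra}.
\]
Now $\la c,d\ra$ and $\la\bar c,\bar d\ra$ are orthogonal, and their join $j=\la e\vee g,e\vee f\ra$ lies above $w$. Since $\la e,f\ra\perp\la g,e\ra$, we have $w\theta_j\theta_{\la g,e\ra}=w\theta_{\la g,e\ra}=0$. Corollary \ref{cor:sign} yields \eqref{eq:w2}.

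By \eqref{eq:w1} and \eqref{eq:w2} we have $\lambda\wedge p'=\rho\wedge p'$. Replacing $p$ by $p'$ changes neither $\com(p,q)$ nor $L$, so also $\lambda\wedge p=\rho\wedge p$. As $\lambda$ and $\rho$ commute with $p$, they are equal.
\end{proof}

We now drop the assumption on $\com(p,q)$.

\begin{thm}\label{thm:defect}
Let $(e,f,g,c,d)$ be a tripod with defect $\omega$ in an orthomodular lattice, and let $p$ and $q$ commute with each of $e,f,g,c,d$. Then $p\wedge\omega$ commutes with $q\wedge\omega$.
\end{thm}

\begin{proof}
Put $n=\com(p,q)'$. The commutant of $n$ contains $p$ and $q$ by \ref{O4}. It also contains the tripod, since $n$ lies in the subalgebra generated by $p$ and $q$. Apply the homomorphism $a\mapsto a\wedge n$ from this commutant to $[0,n]$. We obtain a tripod in $[0,n]$, and two elements commuting with it at which $\com$ takes the value $\com(p,q)\wedge n=0$. By Proposition \ref{prop:lamrho}, the defect $\omega\wedge n$ of this tripod is $0$. As $\omega$ commutes with $n$, it follows that $\omega\leq n'=\com(p,q)$.

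The commutant of $\omega$ also contains $p$ and $q$. The homomorphism $a\mapsto a\wedge\omega$ sends $\com(p,q)$ to the top element of $[0,\omega]$, so the images of $p$ and $q$ commute, by \ref{O3} and \ref{O4}.
\end{proof}

\section{A polynomial with commuting values}\label{sect:term}

To use Theorem \ref{thm:defect} in a free lattice, we need a supply of elements commuting with a tripod. We obtain them by restricting several chains to a common element $y$. Lemma \ref{lem:three} provides join relations among the resulting images, and these relations persist however small $y$ is taken.

\begin{defn}\label{defn:rigged}
A \emph{rigged tripod} in an orthomodular lattice $K$ is a tuple
\[
(e,f,g,c,d,a_1,a_2,a_3,o,m)
\]
of elements of $K$ in which $(e,f,g,c,d)$ is a tripod, $a_1,a_2,a_3$ are pairwise orthogonal, and $m\perp e$. We put $\sigma=\theta_{o'}\theta_{g'}$ and $\pi=\theta_{m'}\theta_{f'}$. For $y\in K$ we write
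\[
y_i=y\theta_{a_i}\sigma\AND y_{ij}=y\theta_{a_i\vee a_j}\sigma,
\]
and we call $y$ \emph{admissible} if
\begin{enumerate}[label=\textup{\textsf{(A\arabic*)}},leftmargin=12mm]
\item\label{A1} $y_{12}=0$,
\item\label{A2} $y_1\leq e$, \quad $y_{13}\leq f$, \quad $y_3\leq d$, \quad $y_{23}\leq\bar d$,
\item\label{A3} $y_{13}\pi\leq g$, \quad $y_3\pi\leq c$, \quad $y_{23}\pi\leq\bar c$.
\end{enumerate}
We also define $D(y)=y_1\vee y_{13}\vee y_{13}\pi$.
\end{defn}

Fix a rigged tripod in $K$ until the end of this section.

\begin{lemma}\label{lem:k}
The admissible elements form an interval $[0,k]$, where $k$ is given by a fixed term in the entries of the rigged tripod.
\end{lemma}

\begin{proof}
Each of the eight conditions has the form $y\theta_{p_1}\cdots\theta_{p_r}\leq b$, where $p_1,\ldots,p_r,b$ are terms in the entries. By \ref{S2}, this is equivalent to $y\leq(b'\theta_{p_r}\cdots\theta_{p_1})'$. Let $k$ be the meet of the eight upper bounds.
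\end{proof}

\begin{lemma}\label{lem:D}
If $y$ is admissible, then $D(y)$ commutes with each of $e,f,g,c,d$.
\end{lemma}

\begin{proof}
By \ref{A1} and Corollary \ref{cor:sign} we have $y_1=y_2$. Since $\sigma$ preserves joins, Lemma \ref{lem:three} gives
\[
y_1\vee y_{13}=y_1\vee y_3=y_2\vee y_3=y_3\vee y_{23}.
\]
The map $\pi$ fixes $y_1$, because $y_1\leq e\leq m'\wedge f'$. Applying $\pi$ therefore gives $y_1\vee y_{13}\pi=y_3\pi\vee y_{23}\pi$. So we have three expressions
\[
D(y)=y_1\vee y_{13}\vee y_{13}\pi=y_3\vee y_{23}\vee y_{13}\pi=y_3\pi\vee y_{23}\pi\vee y_{13}.
\]
By \ref{A2} and \ref{A3}, the joinands of the first lie below the pairwise orthogonal elements $e,f,g$, respectively. Each joinand thus commutes with $e$, $f$ and $g$, and hence so does $D(y)$. The joinands of the second expression lie below the pairwise orthogonal elements $d,\bar d,g$, and those of the third below $c,\bar c,f$. In the same way, $D(y)$ commutes with $d$ and $c$.
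\end{proof}

\begin{defn}\label{defn:tau}
With $\omega$ the defect of the tripod, and $k$ as in Lemma \ref{lem:k}, we define
\[
\tau(z)=D(z\theta_k)\wedge\omega\qquad\text{for $z\in K$.}
\]
\end{defn}

\begin{thm}\label{thm:tau}
For any rigged tripod in any orthomodular lattice, the map $\tau$ preserves $0$ and joins, and any two of its values commute.
\end{thm}

\begin{proof}
Each $z\theta_k$ is admissible, so $D(z\theta_k)$ commutes with the tripod by Lemma \ref{lem:D}. The values of $\tau$ then commute by Theorem \ref{thm:defect}. Moreover, $D(z\theta_k)$ commutes with $\omega$, so that $\tau(z)=D(z\theta_k)\theta_\omega$. The first claim now follows from \ref{S2}.
\end{proof}

\section{Models of height three}\label{sect:models}

We still have to show that $\tau$ can be non-zero. Section \ref{subsect:graphs} recalls how graphs give rise to orthomodular lattices, and Section \ref{subsect:model} constructs the graphs we need.

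\subsection{From graphs to orthomodular lattices}\label{subsect:graphs}

Graphs are undirected and have no loops, and $\sim$ denotes adjacency. A graph is \emph{square-free} if it has no cycle of length $4$, or equivalently if distinct vertices have at most one common neighbour. This property is preserved by the following operation:
\begin{equation}\label{eq:add}
\text{add a new vertex, joined to old vertices no two of which have a common neighbour.}
\end{equation}

Let $G$ be a non-empty square-free graph in which every edge lies in a triangle. Let $M(G)$ consist of a least element $0$, a greatest element $1$, the vertices $a$ of $G$, and a further element $a'$ for each vertex $a$. Apart from those involving $0$ or $1$, the only strict inequalities are $a<b'$ for $a\sim b$. We put $a''=a$, $0'=1$ and $1'=0$. The first assertion below is a special case of Greechie's construction \cite{Greechie}.

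\begin{lemma}\label{lem:graph}
$M(G)$ is an orthomodular lattice, and it is modular if any two distinct vertices have a common neighbour. For vertices $a$ and $b$ we have the following.
\begin{enumerate}[label=\textup{\textsf{(G\arabic*)}},leftmargin=12mm]
\item\label{G1} If $a\not\sim b$, then $a\theta_b=b$.
\item\label{G2} If $a\neq b$, and $\{b,n,v\}$ is a triangle with $a\sim n$, then $a\theta_{b'}=v$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $'$ is an order-reversing involution. For $a\neq b$ we have $a'\vee b'=1$, while $a\vee b$ is $n'$ if $a$ and $b$ have a common neighbour $n$, and is $1$ otherwise. Also $a\vee b'$ is $b'$ if $a\sim b$, and is $1$ otherwise; in particular $a\vee a'=1$. So $M(G)$ is an ortholattice. The orthomodular law needs checking only for $a<b'$. In that case there is a triangle $\{a,b,n\}$, and $a\vee(a'\wedge b')=a\vee n=b'$.

If any two distinct vertices have a common neighbour, then any two distinct atoms are covered by their join, and dually. So $M(G)$, which has height $3$, is upper and lower semimodular, and hence modular.

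Finally, in \ref{G1} we have $a\vee b'=1$, and in \ref{G2} we have $(a\vee b)\wedge b'=n'\wedge b'=v$.
\end{proof}

\subsection{The construction}\label{subsect:model}

We start with two disjoint graphs. The first, $G_1$, is built from a single vertex $e$ by adding vertices in the following order:
\[
\begin{array}{c|cccccccccccc}
\text{new vertex}&f&g&d&\bar d&c&\bar c&m&h&n_1&m_1&n_2&m_2\\\hline
\text{joined to}&e&e,f&g&g,d&f&f,c&e&e,m&d,m&m,n_1,\bar c&\bar d,m&m,n_2,c
\end{array}
\]
Then put $v_0=\bar v_0=d$, and
\[
(b_1,b_2,b_3,b_4)=(\bar c,e,\bar d,f)\AND(\bar b_1,\bar b_2,\bar b_3,\bar b_4)=(c,e,d,f).
\]
For $i=1,2,3,4$ in turn, add a vertex $r_i$ joined to $v_{i-1}$ and $b_i$, followed by a vertex $v_i$ joined to $r_i$ and $b_i$. After that, add $\bar r_i$ and $\bar v_i$ in the same way, using $\bar v_{i-1}$ and $\bar b_i$.

Every step is an instance of \eqref{eq:add}. For the steps in the table, this can be read off from the preceding columns. For $r_1$ and $\bar r_1$, the neighbours of $d$ are then among $g,\bar d,n_1,r_1$, while those of $\bar c$ and $c$ are $f,c,m_1$ and $f,\bar c,m_2$, respectively. For $r_i$ with $i\geq2$, the only neighbours of $v_{i-1}$ are $r_{i-1}$ and $b_{i-1}$, and neither is adjacent to $b_i$. For $v_i$, the only neighbours of $r_i$ are $b_i$ and $v_{i-1}$, and $v_{i-1}\not\sim b_i$. The same applies with bars. Thus $G_1$ is square-free.

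The vertices of the second graph, $G_2$, are the lines in $\mathbb R^3$ spanned by non-zero vectors with entries in $\{0,\pm1,\pm2\}$. Two lines are adjacent when they are orthogonal, so $G_2$ is finite and square-free. Naming lines by spanning vectors, we let $a_1,a_2,a_3$ be the coordinate axes, and put
\begin{gather*}
y=(1,1,1),\qquad o=(1,1,0),\\
u_1=(1,-1,0),\qquad u_{13}=(1,-1,2),\qquad u_3=a_3=(0,0,1),\qquad u_{23}=(-1,1,2).
\end{gather*}

Let $G_0$ be the union of $G_1$ and $G_2$, together with the four edges
\begin{equation}\label{eq:bridge}
u_1\sim f,\qquad u_{13}\sim e,\qquad u_3\sim\bar d,\qquad u_{23}\sim d.
\end{equation}
These edges are pairwise disjoint. So a $4$-cycle in $G_0$ would consist of two of them, one edge of $G_1$ and one edge of $G_2$. The only edges among $e,f,d,\bar d$ are $e\sim f$ and $d\sim\bar d$, whereas $u_1\not\sim u_{13}$ and $u_3\not\sim u_{23}$. Hence $G_0$ is square-free.

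\begin{defn}\label{defn:M}
We extend $G_0$ in two ways, both by means of \eqref{eq:add}.
\begin{itemize}[leftmargin=5mm]
\item For each edge not lying in a triangle, add a new common neighbour of its ends. The resulting graph $G$ is finite, and we write $M_{\rm fin}=M(G)$.
\item Repeatedly add a new common neighbour to a pair of distinct vertices that has none, so that every such pair is eventually treated. The union $G$ of this sequence of graphs is countable, and we write $M_{\rm mod}=M(G)$. This lattice is modular by Lemma \ref{lem:graph}.
\end{itemize}
In both cases $G_0$ is an induced subgraph of $G$.
\end{defn}

\begin{prop}\label{prop:model}
In both $M_{\rm fin}$ and $M_{\rm mod}$, the tuple $(e,f,g,c,d,a_1,a_2,a_3,o,m)$ is a rigged tripod for which
\[
\omega=1,\qquad\tau(1)=1\AND k\neq1.
\]
\end{prop}

\begin{proof}
The triangles $\{e,f,g\}$, $\{c,\bar c,f\}$, $\{d,\bar d,g\}$ and $\{a_1,a_2,a_3\}$, and the edge $m\sim e$, show that we have a rigged tripod. They also show that the vertices $\bar c$ and $\bar d$ are the elements so named in Definition \ref{defn:tripod}, and that
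\[
\alpha=[b_1',b_2',b_3',b_4']\AND\bar\alpha=[\bar b_1',\bar b_2',\bar b_3',\bar b_4'].
\]
By \ref{G2} we have $v_{i-1}\theta_{b_i'}=v_i$ for each $i$, and likewise with bars. So $\lambda=v_4$ and $\rho=\bar v_4$. These vertices are distinct, $\{v_4,f,r_4\}$ is a triangle, and $\bar v_4\sim f$, so $\rho\theta_{\lambda'}=r_4$. None of $r_4,c,d$ is adjacent to $e$, so \ref{G1} gives $\eta=e$, and
\[
\omega=e\vee c\vee d=f'\vee d=1.
\]

Next we show that $y$ is admissible. In each row of the following tables, $\{b,n,v\}$ is a triangle and $b\neq a\sim n$, so that $a\theta_{b'}=v$ by \ref{G2}.
\[
\begin{array}[t]{cccc}
a&b&n&v\\\hline
y&a_3&u_1&o\\
y&a_2&(1,0,-1)&(1,0,1)\\
y&a_1&(0,1,-1)&(0,1,1)\\
a_1&o&a_3&u_1\\
(1,0,1)&o&(-1,1,1)&u_{13}\\
a_3&o&u_1&u_3\\
(0,1,1)&o&(1,-1,1)&u_{23}
\end{array}
\qquad
\begin{array}[t]{cccc}
a&b&n&v\\\hline
u_1&g&f&e\\
u_{13}&g&e&f\\
u_3&g&\bar d&d\\
u_{23}&g&d&\bar d
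\end{array}
\qquad
\begin{array}[t]{cccc}
a&b&n&v\\\hline
f&m&e&h\\
h&f&e&g\\
d&m&n_1&m_1\\
m_1&f&\bar c&c\\
\bar d&m&n_2&m_2\\
m_2&f&c&\bar c
\end{array}
\]
We have $y\theta_{a_i}=a_i$ by \ref{G1}, and the join of any two of $a_1,a_2,a_3$ is the complement of the third. Since $o\theta_{o'}=0$, the first two tables give
\[
y_{12}=0,\qquad y_1=e,\qquad y_{13}=f,\qquad y_3=d,\qquad y_{23}=\bar d.
\]
The third gives $f\pi=g$, $d\pi=c$ and $\bar d\pi=\bar c$. So $y$ is admissible, and $D(y)=e\vee f\vee g=1$. As $y\leq k$, it follows that $\tau(1)=D(k)\wedge\omega=1$.

Finally, $(a_1\vee a_2)\sigma\geq a_1\sigma=e\neq0$. So the element $1$ fails \ref{A1}, and $k\neq1$.
\end{proof}

\section{The main results}\label{sect:main}

We write $F_\V(X)$ for the free algebra over a set $X$ in a variety $\V$ of orthomodular lattices, and $F(X)$ for the free orthomodular lattice. Given any tuple $\bx=(x_1,\ldots,x_{10})$ in an orthomodular lattice, we obtain a rigged tripod by putting
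\begin{gather*}
e=x_1,\quad f=x_2\wedge e',\quad g=x_3\wedge(e\vee f)',\quad c=x_4\wedge(e\vee g),\quad d=x_5\wedge(e\vee f),\\
a_1=x_6,\quad a_2=x_7\wedge a_1',\quad a_3=x_8\wedge(a_1\vee a_2)',\quad o=x_9,\quad m=x_{10}\wedge e'.
\end{gather*}
If $\bx$ is already a rigged tripod, then these formulas return $\bx$. Substituting them into Definition~\ref{defn:tau} produces a term $\tau(\bx,z)$ in eleven variables. We can now answer Question \ref{qu:main}.

\begin{thm}\label{thm:main}
Let $\V$ be the variety of all orthomodular lattices, or of all modular ortholattices, or more generally any variety of orthomodular lattices containing $M_{\rm fin}$ or $M_{\rm mod}$. Let $X$ be the disjoint union of $\{x_1,\ldots,x_{10}\}$ and a set $Z$. Then the elements $\tau(\bx,z)$, for $z\in Z$, freely generate a Boolean subalgebra of $F_\V(X)$.

In particular, for every infinite cardinal $\kappa$, the free algebra of rank $\kappa$ in $\V$ contains the free Boolean algebra of rank $\kappa$.
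\end{thm}

\begin{proof}
The elements $\tau(\bx,z)$ commute pairwise by Theorem \ref{thm:tau}. To see that they are independent, let $I,J\subseteq Z$ be finite and disjoint. Choose $M\in\{M_{\rm fin},M_{\rm mod}\}$ with $M\in\V$. Consider the homomorphism $F_\V(X)\to M$ that sends $\bx$ to the rigged tripod of Proposition~\ref{prop:model}, each element of $I$ to $1$, and each other element of $Z$ to $0$. Since $\tau(1)=1$ and $\tau(0)=0$ in $M$, it sends
\[
\bigwedge_{z\in I}\tau(\bx,z)\wedge\bigwedge_{z\in J}\tau(\bx,z)'
\]
to $1$. This meet is therefore non-zero.
\end{proof}

The same ingredients give the result on commutants promised in Section \ref{sect:intro}.

\begin{thm}\label{thm:commutant}
If $M_{\rm fin}$ or $M_{\rm mod}$ is a subalgebra of an orthomodular lattice $K$, then its commutant in $K$ is a Boolean algebra.
\end{thm}

\begin{proof}
The subalgebra contains a tripod with defect $1$, by Proposition \ref{prop:model}. So any two elements of its commutant commute, by Theorem \ref{thm:defect}.
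\end{proof}

\section{Other varieties and other Boolean algebras}\label{sect:other}

Section \ref{subsect:Hilbert} explains why a positive answer to Question \ref{qu:main} had to involve free Boolean algebras, and why Hilbert spaces cannot detect it. Section \ref{subsect:Vietoris} finds some further Boolean subalgebras of free orthomodular lattices.

\subsection{Hilbert lattices}\label{subsect:Hilbert}

The next lemma adapts the symmetry argument of Galvin and J\'onsson \cite{GJ}.

\begin{lemma}\label{lem:delta}
Let $A$ be an uncountable set of pairwise commuting elements of $F_\V(X)$. Then $A$ has an uncountable independent subset. Moreover, there is a term $t$ such that, for disjoint tuples of variables $\bx,\by,\bz$, the values of $t(\bx,\by)$ and $t(\bx,\bz)$ always commute in $\V$, but $t(\bx,\by)\wedge t(\bx,\bz)'=0$ is not an identity of $\V$.
\end{lemma}

\begin{proof}
Each element of $A$ involves finitely many generators, and there are only countably many terms up to renaming variables. By the $\Delta$-system lemma, there are an uncountable set $A_0\subseteq A$, a term $t$ and a tuple $\bx$ such that $a=t(\bx,\by_a)$ for all $a\in A_0$, where $\bx$ and the $\by_a$ are pairwise disjoint tuples of distinct generators.

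Fix distinct $a,b\in A_0$. As they commute, we may assume that $a\wedge b'\neq0$. By freeness, $t$ has the stated properties. Given disjoint finite sets $I,J\subseteq A_0$, take an endomorphism that fixes $\bx$, sends $\by_i$ to $\by_a$ for $i\in I$, and sends $\by_j$ to $\by_b$ for $j\in J$. The image of $\bigwedge_{i\in I}i\wedge\bigwedge_{j\in J}j'$ lies above $a\wedge b'$, so this meet is non-zero.
\end{proof}

In particular, no $F_\V(X)$ contains an uncountable totally ordered set or an uncountable set of pairwise orthogonal elements.

\begin{prop}\label{prop:Hilbert}
Let $\V$ be the variety generated by the lattices $L(H)$, where $H$ ranges over all complex Hilbert spaces, or over the finite-dimensional ones. Then every Boolean subalgebra of $F_\V(X)$ is countable.
\end{prop}

\begin{proof}
Suppose not, and let $t$ be as in Lemma \ref{lem:delta}. In one of the generating lattices $L(H)$ there are tuples $\bx,\by,\bz$ such that $a=t(\bx,\by)$ and $b=t(\bx,\bz)$ satisfy $n=a\wedge b'\neq0$. For each line $p$ in $\mathbb C^2$, we have a homomorphism
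\[
L(H)\times L(H)\to L(H\otimes\mathbb C^2),\qquad(r,s)\mapsto\la r,s\ra_p=(r\otimes p)\vee(s\otimes p').
\]
Applying it entrywise to tuples gives $\la a,b\ra_p=t(\la\bx,\bx\ra_p,\la\by,\bz\ra_p)$. The tuple $\la\bx,\bx\ra_p$ does not depend on $p$, and $L(H\otimes\mathbb C^2)\in\V$. So the elements $\la a,b\ra_p$ commute with each other as $p$ varies. They also commute with $n\otimes\mathbb C^2$, and hence the elements $\la a,b\ra_p\wedge(n\otimes\mathbb C^2)=n\otimes p$ commute with each other. This is false for two lines that are neither equal nor orthogonal.
\end{proof}

\begin{rem}
The natural map from $F(X)$ to the free Boolean algebra over $X$ factors through the algebra $F_\V(X)$ of Proposition \ref{prop:Hilbert}. So every Boolean subalgebra of $F(X)$ has countable image under this map, and an uncountable one is never a retract of $F(X)$. Compare the work of Bruns and Roddy \cite{BR} on projective orthomodular lattices.
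\end{rem}

\subsection{Hyperspaces}\label{subsect:Vietoris}

Theorem \ref{thm:main} and Lemma \ref{lem:delta} might suggest that free orthomodular lattices and free Boolean algebras have the same Boolean subalgebras, up to isomorphism. We finish by showing that they do not.

For a Boolean algebra $B$, let $B^\Diamond$ be the Boolean algebra with generators $\Diamond b$ ($b\in B$) and relations
\[
\Diamond0=0\AND\Diamond(a\vee b)=\Diamond a\vee\Diamond b.
\]
Its Stone space consists of the closed subsets of the Stone space of $B$, with the Vietoris topology; the empty set is an isolated point.

\begin{thm}\label{thm:Vietoris}
If $B$ is the free Boolean algebra of infinite rank $\kappa$, then $B^\Diamond$ embeds in the free orthomodular lattice of rank $\kappa$. Consequently, the free orthomodular lattice of rank $\aleph_2$ has a Boolean subalgebra that embeds in no free Boolean algebra.
\end{thm}

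\begin{proof}
Identify $B$ with the subalgebra of $F(X)$ given by Theorem \ref{thm:main}, where $|Z|=\kappa$. Let $\bx^*$ be a tuple of ten new generators, and let $X^*$ be $X$ together with these. By Theorem \ref{thm:tau}, there is a homomorphism
\[
\psi:B^\Diamond\to F(X^*)\qquad\text{with}\qquad\psi(\Diamond b)=\tau(\bx^*,b).
\]
Every non-zero element of $B^\Diamond$ lies above a non-zero element of the form
\[
u=(\Diamond b_0)'\wedge\Diamond b_1\wedge\cdots\wedge\Diamond b_n,\qquad n\geq0.
\]
So it suffices to find a homomorphism on $F(X^*)$, into a non-trivial lattice, that sends $\psi(u)$ to $1$. If $n=0$, send all entries of $\bx^*$ to $0$. The defect, and hence each $\tau(\bx^*,b)$, is then sent to $0$.

Now let $n\geq1$. Since $u\neq0$, we have $b_i\not\leq b_0$ for $1\leq i\leq n$. So for each such $i$ there is a homomorphism $B\to\{0,1\}$ sending $b_i$ to $1$ and $b_0$ to $0$. As in the proof of Theorem \ref{thm:main}, it extends to a homomorphism $F(X)\to M_{\rm fin}$. Together these give a homomorphism $F(X)\to M_{\rm fin}^n$ that sends $b_0$ to $0$ and $b_1,\ldots,b_n$ to non-zero elements.

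Let $N$ be the horizontal sum of $M_{\rm fin}^n$ and $M_{\rm fin}$, that is, their disjoint union with the least elements identified and the greatest elements identified. This is an orthomodular lattice containing both summands as subalgebras. Extend our homomorphism to $F(X^*)\to N$ by sending $\bx^*$ to the rigged tripod in the second summand. There $k'\neq0$, by Proposition \ref{prop:model}. So for each non-zero $s$ in the first summand we have $s\vee k'=1$, whence $s\theta_k=1\theta_k$ and $\tau(s)=\tau(1)=1$. Thus $\psi(u)$ is sent to $1$, and $\psi$ is injective.

Finally, a Boolean algebra embeds in a free Boolean algebra precisely when its Stone space is a continuous image of a Cantor cube. Shapiro \cite{Shapiro} proved that the Vietoris space of non-empty closed subsets of $\{0,1\}^{\aleph_2}$ is not such an image. For $\kappa=\aleph_2$, this space is a clopen subset, and hence a retract, of the Stone space of $B^\Diamond$. So $B^\Diamond$ embeds in no free Boolean algebra.
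\end{proof}

\begin{prob}
Characterise the Boolean algebras that embed in free orthomodular lattices.
\end{prob}

\end{document}
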